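\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\q}{\mathfrak q}
\newcommand{\sq}{\mathfrak{sq}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\wt}{\widetilde}

\title[The blocks of $\q(3)$ and $\sq(3)$]{Quivers and relations for $\q(3)$ and $\sq(3)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

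\begin{abstract}
Grantcharov and Serganova described the blocks of finite-dimensional $\q(3)$- and $\sq(3)$-modules by quivers and relations. We give a short proof of this description. The Cartan matrices are read off from explicit projective modules, and a supertrace then determines the relations. We also show that the published relations for $\q(3)$ need three corrections: one relation is missing and two have the wrong sign.
\end{abstract}

\maketitle

\section{Introduction}

The queer Lie superalgebra $\q(n)$ has a copy of $\gl(n)$ in each parity, and $\sq(n)$ is its derived subalgebra. Their Cartan subalgebras contain odd elements, so weight spaces are Clifford modules and a simple module can be isomorphic to its parity shift. This makes the blocks of finite-dimensional modules, and the signs in their relations, delicate even for small $n$.

Characters of simple $\q(n)$-modules were computed in \cite{P} for typical weights and in \cite{PS,B} in general. The blocks of $\q(2)$ were determined in \cite{MM}, and the half-integral blocks of $\q(n)$ in \cite{BD}. Grantcharov and Serganova \cite{GS} found quivers and relations for all blocks of $\q(3)$ and $\sq(3)$. Their proof uses the cohomology of flag supermanifolds, the atypical character formula, a virtual BGG reciprocity, a computation of self-extensions, the block equivalences of \cite{BD,S}, and the answer for $\q(2)$. Extension graphs in higher rank, without relations, are studied in \cite{G3}.

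In this paper we prove both main theorems of \cite{GS} without any of these tools. We assume only the classification of simple modules, the description of central characters, and the isomorphism between induction and coinduction from the even part. One calculation gives the Cartan matrices of all atypical blocks of $\sq(3)$. The relations follow from these matrices by linear algebra, and $\q(3)$ is reached by adjoining one odd endomorphism.

The theorem for $\sq(3)$ is obtained exactly as stated in \cite{GS}. The theorem for $\q(3)$ is false as printed there, and we prove it with the following corrections. In the standard block, the relation $yx=ahb$ must be added and $bah=hba$ must read $bah=-hba$. In the principal block, $dbac=acdb$ must read $dbac=-acdb$. The quivers do not change.

Several ideas come from earlier work. Computing a block from the symmetry of its algebra is the method of \cite{MM}. Traces on projective modules are studied in \cite{GKP}, and the corresponding Serre functor in \cite{CM}. Our construction of the trace is a version of Higman's formula for Frobenius algebras, and uses an element from \cite{G1}. Projectives are built from typical modules in \cite{B}. Lemma~\ref{char} is an elementary substitute for the reciprocity of \cite{GrS,GS}, and Lemma~\ref{nonproj} is the usual Duflo--Serganova test for projectivity. The plan of passing from $\sq(3)$ to $\q(3)$ by an odd endomorphism is taken from \cite{GS}.

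Section~\ref{s2} fixes notation and states Theorems~\ref{mainsq} and~\ref{mainq}. Section~\ref{s3} contains three general lemmas. In Section~\ref{s4} we settle the typical blocks and compute the Cartan matrices of the others. Section~\ref{s5} treats the standard and half-standard blocks, and Section~\ref{s6} the principal block. Appendix~\ref{app} shows that no change of generators avoids the corrections.

\section{Preliminaries and main theorem}\label{s2}

\subsection{General definitions}
All modules are complex and $\Z/2$-graded, and $\Pi$ is the parity shift. We write $\Hom(M,N)$ for the superspace of homomorphisms of \emph{both} parities, where an odd homomorphism anticommutes with the odd part of the Lie superalgebra. Dimensions and characters count both parities, and
\[\langle M,N\rangle=\dim\Hom(M,N).\]
A \emph{copy} of $M$ is a module isomorphic to $M$ or to $\Pi M$. Brackets of operators are supercommutators.

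\subsection{The superalgebras $\q(3)$ and $\sq(3)$}
The superalgebra $\q(3)$ consists of the matrices $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$ with $A,B\in\gl(3)$, and $\sq(3)$ is cut out by $\operatorname{tr}B=0$. Unless $\q(3)$ is mentioned, $\g$ means $\sq(3)$. Let $e_{ij}$ and $\bar e_{ij}$ be the even and odd matrix units, and put
\[H_i=e_{ii},\qquad \bar H_i=\bar e_{ii},\qquad H=H_1+H_2+H_3,\qquad \bar H=\bar H_1+\bar H_2+\bar H_3.\]
Then $\q(3)=\g\oplus\C\bar H$, the element $\bar H$ centralizes $\g_{\bar0}=\gl(3)$, and $\bar H^2=H$. Weights are triples $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with the dominance order of $\gl(3)$, and $\rho=(1,0,-1)$ is also the highest root. The natural module $V=\C^{3|3}$ has an odd automorphism with scalar square.

\subsection{Irreducible representations}\label{irr}
The Cartan subalgebra acts on a space of weight $\lambda$ through the Clifford algebra of the form $\sum\lambda_iu_i^2$. This form is taken on $\C^3$ for $\q(3)$ and on the plane $\sum u_i=0$ for $\sq(3)$. If its rank is $n$, the simple Clifford module $v(\lambda)$ is unique up to parity and has dimension $2^{\lceil n/2\rceil}$. Let $L(\lambda)$ be the simple module with highest weight space $v(\lambda)$, and let $\eta(\lambda)=\dim\End L(\lambda)$. If $n$ is odd, then $L(\lambda)\cong\Pi L(\lambda)$ and $\eta(\lambda)=2$ (\emph{type Q}). If $n$ is even, then $L(\lambda)\not\cong\Pi L(\lambda)$ and $\eta(\lambda)=1$ (\emph{type M}).

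For $\q(3)$ the rank is the number of nonzero coordinates. For $\sq(3)$ and $\lambda\ne0$ the form is nonzero, with discriminant
\[\sigma(\lambda)=\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3.\]
So in this case $\dim v(\lambda)=2$, and the type is Q exactly when $\sigma(\lambda)=0$.

Call $\lambda$ \emph{dominant} if, for $i=1,2$, either $\lambda_i-\lambda_{i+1}\in\Z_{>0}$ or $\lambda_i=\lambda_{i+1}=0$. The module $L_\q(\lambda)$ is finite-dimensional exactly when $\lambda$ is dominant \cite{P,CW}. For a $\g$-module $M$ put
\[\wt M=U(\q(3))\otimes_{U(\g)}M=M\oplus\bar HM.\]
A copy of $L_\q(\lambda)$ is a quotient of $\wt{L_\sq(\lambda)}$, so all its composition factors over $\g$ are copies of $L_\sq(\lambda)$. In particular the finiteness criterion also holds for $\g$.

\subsection{The category $\F$}\label{cat}
For either superalgebra, $\F$ is the category of finite-dimensional modules that are semisimple over $\g_{\bar0}$, with \emph{even} homomorphisms. We denote its morphism spaces by $\Hom_\F$. The module $I(W)$ induced from a finite-dimensional semisimple $\g_{\bar0}$-module $W$ is projective, and every projective is a summand of such a module. Tensor products with projectives are projective. If $P(\lambda)$ is the projective cover of $L(\lambda)$, then a projective $Q$ has $\langle Q,L(\lambda)\rangle/\eta(\lambda)$ summands that are copies of $P(\lambda)$.

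We quote two more facts.
\begin{enumerate}
\item[(A)] For $\g=\sq(3)$, the module $I(W)$ is evenly isomorphic to the coinduced module $\Hom_{U(\g_{\bar0})}(U(\g),W)$, since $\Lambda^8\g_{\bar1}$ is even and trivial \cite[Section~3.2]{G1}. Hence projective and injective $\g$-modules coincide.
\item[(B)] The algebras $U(\q(3))$ and $U(\sq(3))$ have the same center \cite{G2}. It acts on modules of highest weight $\lambda$ by a character $\chi_\lambda$. One has $\chi_\lambda=\chi_\mu$ if and only if $\lambda$ and $\mu$ have the same multiset of coordinates after zeros and pairs $t,-t$ are deleted \cite{Se,CW}.
\end{enumerate}
Thus $\F$ is a direct sum over central characters.

A dominant weight $\lambda$ is \emph{typical} if $\lambda_i+\lambda_j\neq0$ for all $i\ne j$. The weights with central character $\chi_\lambda$ are then the permutations of $\lambda$. Otherwise $r=\lambda_1+\lambda_2+\lambda_3$ lies in $\frac12\Z$, and these weights form the set
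\[X_r=\{\nu:\ \nu_1+\nu_2+\nu_3=r\text{ and some }\nu_i\text{ equals }r\}.\]
Let $\F_r$ be the corresponding summand of $\F$. The automorphism $(A,B)\mapsto(-A^t,\sqrt{-1}\,B^t)$ identifies $\F_r$ with $\F_{-r}$, so we always assume $r\ge0$.

The dominant weights in $X_r$ are the decreasing rearrangements of $(r,t,-t)$, where $t\in r+\Z$, $t\geq0$, and $t=r$ is excluded if $r>0$. They increase with $t$. We number them
\[\lambda^0=(r,0,0)<\lambda^1<\lambda^2<\cdots\quad\text{if }r\in\Z,\qquad\qquad \lambda^1<\lambda^2<\cdots\quad\text{if }r\notin\Z,\]
and write $L_k=L(\lambda^k)$, $P_k=P(\lambda^k)$. Over $\sq(3)$ we have $\sigma(\lambda^k)=-t^2$, so all $L_k$ have type M except $L_0$ for $r>0$. Over $\q(3)$ they all have type Q if $r>0$, and type M if $r=0$.

\subsection{Quivers}
A block is equivalent to the category of finite-dimensional right modules over the algebra of morphisms between its indecomposable projectives; see \cite[Section~1]{Ger}. We present this algebra by generators and relations. Paths are composed from right to left, and a relation is imposed at every vertex where all its terms are defined. Each algebra below is isomorphic to its opposite: exchange $x\leftrightarrow y$ and $a\leftrightarrow b$, or, in the principal blocks, $x\leftrightarrow y$, $a\leftrightarrow c$, $b\leftrightarrow d$. So left modules may be used equally well.

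\subsection{Main theorem}

\begin{thm}\label{mainsq}
For a suitable choice of parities of the simple modules, every block of $\F$ for $\sq(3)$ is given by one of the following quivers with relations.
\begin{enumerate}
\item Typical $\lambda$ with a zero coordinate or with $\sum1/\lambda_i\neq0$, that is, $\sigma(\lambda)\ne0$: one vertex and no arrows.
\item Typical $\lambda$ with $\sum1/\lambda_i=0$: one vertex and a loop $h$, with $h^2=0$.
\item Half-standard blocks, $r\notin\Z$:
\[\xymatrix{L_1\ar@/^/[r]^a&L_2\ar@/^/[l]^b\ar@/^/[r]^a&L_3\ar@/^/[l]^b\ar@/^/[r]^a&\cdots\ar@/^/[l]^b}\]
with $a^2=b^2=0$ and $ab=ba$.
\item Standard blocks, $r\in\Z\setminus\{0\}$:
\[\xymatrix{\cdots\ar@/^/[r]^a&\Pi L_1\ar@/^/[l]^b\ar@/^/[r]^a&L_0\ar@/^/[l]^b\ar@/^/[r]^a&L_1\ar@/^/[l]^b\ar@/^/[r]^a&\cdots\ar@/^/[l]^b}\]
with $a^2=b^2=0$ and $ab=ba$.
\item The principal block, $r=0$, where $L_k=L(k,0,-k)$:
\[\xymatrix@C=3pc{
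L_1\ar[r]^a&L_0\ar[r]^b\ar[dl]_(.25)c&L_2\ar[dl]_(.25)d\ar@/^/[r]^x&L_3\ar@/^/[l]^y\ar@/^/[r]^x&\cdots\ar@/^/[l]^y\\
\Pi L_1\ar[r]_a&\Pi L_0\ar[r]_b\ar[ul]^(.25)c&\Pi L_2\ar[ul]^(.25)d\ar@/^/[r]^x&\Pi L_3\ar@/^/[l]^y\ar@/^/[r]^x&\cdots\ar@/^/[l]^y}\]
with
\begin{equation}\label{common}
x^2=y^2=0,\qquad xb=dy=bd=ca=0,\qquad xy=yx,\qquad yx=bacd,
\end{equation}
and $dbac=acdb$.
\end{enumerate}
\end{thm}

\begin{thm}\label{mainq}
For a suitable choice of parities of the simple modules, every block of $\F$ for $\q(3)$ is given by one of the following quivers with relations.
\begin{enumerate}
\item Typical $\lambda$ with no zero coordinate: one vertex and no arrows.
\item Typical $\lambda$ with a zero coordinate: arrows $a\colon L(\lambda)\to\Pi L(\lambda)$ and $b\colon\Pi L(\lambda)\to L(\lambda)$, with $ab=ba=0$.
\item Half-standard blocks, $r\notin\Z$: the quiver and relations of Theorem~\ref{mainsq}(3).
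\item Standard blocks, $r\in\Z\setminus\{0\}$:
\[\xymatrix{L_0\ar@(dl,ul)^h\ar@/^/[r]^a&L_1\ar@/^/[l]^b\ar@/^/[r]^x&L_2\ar@/^/[l]^y\ar@/^/[r]^x&\cdots\ar@/^/[l]^y}\]
with
\[x^2=y^2=h^2=0,\qquad xa=by=ab=0,\qquad xy=yx,\qquad yx=ahb,\qquad bah=-hba.\]
\item The principal block, $r=0$: the quiver of Theorem~\ref{mainsq}(5) together with arrows $\theta\colon L_k\to\Pi L_k$ and $\theta\colon\Pi L_k\to L_k$ for all $k\geq0$. The relations are \eqref{common} and
\[dbac=-acdb,\qquad\theta^2=0,\qquad\theta\gamma=\gamma\theta\quad\text{for }\gamma\in\{a,b,c,d,x,y\}.\]
\end{enumerate}
\end{thm}

In cases (1) and (3) of Theorem~\ref{mainsq}, a central character gives two blocks exchanged by $\Pi$. In all other cases it gives one.

\section{Traces, characters and induction}\label{s3}

\subsection{A trace on projective modules}

\begin{Lemma}\label{trace}
There are even linear forms $\tau\colon\End(P)\to\C$, one for each projective $\sq(3)$-module $P$, such that $\tau(\varphi\psi)$ is a perfect pairing between $\varphi\in\Hom(M,P)$ and $\psi\in\Hom(P,M)$ for every $M\in\F$. If $M$ is also projective, then $\tau(\varphi\psi)=(-1)^{|\varphi||\psi|}\tau(\psi\varphi)$.
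\end{Lemma}

\begin{proof}
By (A), the injective hull of $\C$ is the projective cover of some simple module $L$. Let $W$ be a simple graded $\g_{\bar0}$-module. This hull is a summand of $I(W)$ exactly when $W$ occurs in $L$, and, by (A), exactly when $W=\C$. Hence $L=\C$. Since $\langle I(\C),\C\rangle=\langle\C,I(\C)\rangle=1$, we get $I(\C)=P(0)\oplus Y$, where $Y$ has no trivial submodule or quotient. Choose an even $\omega\in U(\g)$ such that $\omega\otimes1$ spans the socle of $P(0)$.

For projective $N$, we claim that the action of $\omega$ on $N^{\g_{\bar0}}$ induces an isomorphism $N/\g N\to N^\g$. A homogeneous $n\in N^{\g_{\bar0}}$ defines a homomorphism $I(\C)\to N$, which takes $\omega\otimes1$ to $\omega n$. We may assume $N$ indecomposable. Both spaces vanish unless $N$ is a copy of $P(0)$. In that case $\omega n\ne0$ means that $P(0)\to N$ is injective, and $n\notin\g N$ means that it is surjective. These conditions are equivalent, which proves the claim.

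Apply this to $N=\Hom_\C(M,P)$. Every $\varphi\in\Hom(M,P)$ equals $\omega\varphi'$ for a $\g_{\bar0}$-linear map $\varphi'$, unique modulo $\g N$. For $M=P$ put $\tau(\varphi)=\str\varphi'$. Composition with $\psi$ commutes with $\omega$. Therefore $\tau(\varphi\psi)=\str(\varphi'\psi)$ and, for projective $M$, also $\tau(\psi\varphi)=\str(\psi\varphi')$. This gives the symmetry. The pairing is perfect because the supertrace identifies $\Hom(P,M)=(N^*)^\g$ with the dual of $N/\g N$.
\end{proof}

Taking $M$ simple, we see that the socle of $P(\lambda)$ is evenly isomorphic to its top. Moreover, the resulting even map $s$ of $P(\lambda)$ onto its socle has $\tau(s)\neq0$.

\subsection{Characters of induced modules}
This subsection applies to both superalgebras. Let $\Gamma$ be the multiset consisting of the six roots and of $0$ taken twice, and put
\[\Delta=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2}),\qquad S=\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})=\sum_{\gamma\in\Gamma}e^\gamma,\qquad E(\nu)=\sum_{w\in S_3}\operatorname{sgn}(w)e^{w\nu}.\]
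For $M\in\F$ define
\[f_M=\sum_\nu f_M(\nu)e^\nu=\frac{\Delta\,\ch M}{S},\]
expanded towards lower weights. If all weights of $M$ are $\le\lambda$, then so are the exponents of $f_M$, and $f_M(\lambda)=\dim M_\lambda$.

The Verma module induced from $v(\nu)$ has character $\dim v(\nu)\,e^\nu S/\Delta$. By the usual triangularity, $\ch L(\lambda)$ is a possibly infinite combination of such characters with $\chi_\nu=\chi_\lambda$. Hence \emph{projecting $M$ to a central character $\chi$ amounts to keeping the terms of $f_M$ with $\chi_\nu=\chi$.}

\begin{Lemma}\label{char}
Let $\nu_1-\nu_2,\ \nu_2-\nu_3\in\Z_{>0}$. Put $I_\nu=I(W)$, where $W$ is the even simple $\g_{\bar0}$-module of highest weight $\nu-\rho$. Then
\[f_{I_\nu}=C\sum_{\gamma\in\Gamma}E(\nu+\gamma),\qquad\langle I_\nu,M\rangle=\sum_{\gamma\in\Gamma}f_M(\nu+\gamma),\]
where $C=4$ for $\sq(3)$ and $C=8$ for $\q(3)$.
\end{Lemma}

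\begin{proof}
By the PBW theorem and Weyl's formula, $\ch I_\nu=CS^2E(\nu)/\Delta$. Since $S$ is symmetric, this gives the first formula. The number $\langle I_\nu,M\rangle$ counts the copies of $W$ in $M$, so it is the coefficient of $e^\nu$ in $\Delta\ch M=Sf_M$.
\end{proof}

\subsection{Induction from $\sq(3)$ to $\q(3)$}
We regard $\Hom(M,M')$ as a subspace of $\Hom(\wt M,\wt{M'})$ by induction.

\begin{Lemma}\label{ind}
There is an odd superderivation $\partial$ of the $\q(3)$-homomorphisms between induced modules, whose kernel on $\Hom(\wt M,\wt{M'})$ is $\Hom(M,M')$. If $P$ is projective, then $\wt P$ has an odd endomorphism $\theta$ with $\partial\theta=1$. For any such choices on projectives $P$ and $P'$,
\[\Hom(\wt P,\wt{P'})=\Hom(P,P')\oplus\theta\Hom(P,P').\]
Also $\theta^2\in\End(P)$, and $[\theta,\varphi]\in\Hom(P,P')$ for $\varphi\in\Hom(P,P')$. Finally, the modules $\wt P_k$ and their parity shifts are exactly the indecomposable projectives of $\F_r$ for $\q(3)$.
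\end{Lemma}

\begin{proof}
Define an odd operator $\xi$ on $\wt M$ by $\xi(m+\bar Hm')=m'$. It supercommutes with $\g$, and $[\xi,\bar H]=1$. So $[\xi,X]$ is a scalar for every $X\in\q(3)$, and by the Jacobi identity $\partial\varphi=[\xi,\varphi]$ is a homomorphism whenever $\varphi$ is. We have $\partial^2=0$. Also $\partial\varphi=0$ exactly when $\varphi$ maps $M=\ker\xi$ into $M'$, that is, when $\varphi$ is induced.

For projective $P$, the odd surjection $\xi\colon\wt P\to P$ has a $\g$-linear section. It extends to an odd endomorphism $\theta$ of $\wt P$ with $\partial\theta=1$. The identities $\varphi=\partial(\theta\varphi)+\theta\,\partial\varphi$ and $\partial^2=0$ give the decomposition. The Leibniz rule shows that $\partial$ kills $\theta^2$, and kills $[\theta,\varphi]$ if $\partial\varphi=0$.

The module $\wt P_k$ is projective. By Frobenius reciprocity and Section~\ref{irr}, $\langle\wt P_k,L_\q(\mu)\rangle$ vanishes unless $\mu=\lambda^k$, when it equals $\eta_\sq(\mu)\dim v_\q(\mu)/\dim v_\sq(\mu)$. For $\mu$ with $0,1,2,3$ nonzero coordinates this is $1,2,1,2$, which is $\eta_\q(\mu)$. So $\wt P_k$ is a copy of $P_\q(\lambda^k)$.
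\end{proof}

\section{Projective covers}\label{s4}

\subsection{Typical blocks}\label{typ}
We prove parts (1) and (2) of both theorems. Let $\lambda$ be typical, so that all simple modules with its central character are copies of $L(\lambda)$. Let $Q$ be the component of $I_{\lambda+\rho}$ with this character. All the weights $\lambda+\rho+\gamma$ exceed $\lambda$, except for $\gamma=-\rho$. So Lemma~\ref{char} gives
\[f_Q=C\,E(\lambda),\qquad\langle Q,L(\lambda)\rangle=\dim v(\lambda).\]
Thus $Q$ has length $C/\dim v(\lambda)$ and is a sum of $\dim v(\lambda)/\eta(\lambda)$ copies of $P(\lambda)$. Therefore
\[\operatorname{length}P(\lambda)=C\,\eta(\lambda)/(\dim v(\lambda))^2.\]

For $\sq(3)$ this length is $\eta(\lambda)$. If $\sigma(\lambda)\neq0$, then $L(\lambda)$ is projective and $f_{L(\lambda)}=2E(\lambda)$. If $\sigma(\lambda)=0$, then $\End_\F P(\lambda)$ is local of dimension two, so it is $\C[h]/(h^2)$.

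For $\q(3)$ the length is $1$ if no coordinate vanishes, and $2$ otherwise. In the second case $\wt{L_\sq(\lambda)}$ is projective of length two, so it is a copy of $P_\q(\lambda)$. By Lemma~\ref{ind}, its endomorphisms are spanned by $1$ and an odd $\theta$ with scalar square. This scalar is zero because the type is M. The arrows $a$ and $b$ are the two morphisms of $\F$ given by $\theta$.

\subsection{Atypical blocks of $\sq(3)$}
Put $E_k=E(\lambda^k)$, so that $E_0=0$.

\begin{Lemma}\label{Q}
Suppose $(r,k)\neq(0,0)$. There is a projective $Q_k\in\F_r$ with $f_{Q_k}=4E_k+4E_{k+1}$ and $\langle Q_k,L_k\rangle=2$, such that
\[\langle Q_k,M\rangle=f_M(\lambda^k)+f_M(\lambda^{k+1})\]
for every $M\in\F_r$ with $f_M$ antisymmetric under $S_3$.
\end{Lemma}

\begin{proof}
Suppose $r>0$, and let $\lambda^k$ be a rearrangement of $(r,t,-t)$ with $t\ge0$. Let $Q_k$ be the component of $I_\nu$ in $\F_r$, with $\nu$ as in the table. The last column lists the weights $\nu+\gamma$ having a coordinate equal to $r$.
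\[\begin{array}{l|l|l}
&\nu&\nu+\gamma\in X_r\\\hline
t<r-1&(r+1,\,t,\,-t-1)&(r,t,-t),\ \ (r,t+1,-t-1)\\
t=r-1&(r+1,\,t,\,-t-1)&(r,t,-t),\ \ (r+1,r,-r-1),\ \ (r,r,-r)\\
t>r&(t+1,\,r-1,\,-t)&(t,r,-t),\ \ (t+1,r,-t-1)
\end{array}\]
In each row the first two weights are $\lambda^k$ and $\lambda^{k+1}$. The extra weight $(r,r,-r)$ exceeds $\lambda^k$ and is fixed by a reflection. All assertions now follow from Lemma~\ref{char} and $f_{L_k}(\lambda^k)=2$.

Suppose $r=0$ and $k\ge1$, and put $\kappa=(k+1,0,-k)$. By Section~\ref{typ}, $L(\kappa)$ is projective and $f_{L(\kappa)}=2E(\kappa)$. Let $Q_k$ be the component of $L(\kappa)\otimes V^*$ in $\F_0$. Since $\ch V=2\sum e^{\ep_i}$,
\[f_{L(\kappa)\otimes V^*}=4\sum_iE(\kappa-\ep_i),\qquad\langle L(\kappa)\otimes V^*,M\rangle=\tfrac12f_{M\otimes V}(\kappa)=\sum_if_M(\kappa-\ep_i).\]
The weights $\kappa-\ep_i$ lying in $X_0$ are $\lambda^k$ and $\lambda^{k+1}$, and we conclude in the same way.
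\end{proof}

\begin{Lemma}\label{nonproj}
If $\lambda$ is dominant and $\lambda_2+\lambda_3=0$, then $L=L(\lambda)$ is not projective.
\end{Lemma}

\begin{proof}
The element $X=\bar e_{23}$ has square zero. By the PBW theorem, projective modules are free over $\C[X]/(X^2)$, so $\ker X=\operatorname{im}X$ on them. Now $X$ kills $L_\lambda$, and the part of its image of weight $\lambda$ is
\[Xe_{32}L_\lambda+X\bar e_{32}L_\lambda=(\bar H_2-\bar H_3)L_\lambda+(H_2+H_3)L_\lambda.\]
This is a proper subspace of $L_\lambda$, because $(\bar H_2-\bar H_3)^2=H_2+H_3$ acts on $L_\lambda$ by zero.
\end{proof}

\begin{prop}\label{cartan}
For $\sq(3)$, the numbers $\langle P_j,P_k\rangle$ are symmetric in $j$ and $k$. Up to this symmetry, the nonzero ones are
\begin{gather*}
\langle P_k,P_k\rangle=2,\qquad\langle P_k,P_{k+1}\rangle=1\qquad(k\geq1),\\
\langle P_0,P_0\rangle=4,\qquad\langle P_0,P_1\rangle=2\quad(r\in\Z),\qquad\qquad\langle P_0,P_2\rangle=2\quad(r=0).
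\end{gather*}
For $k\geq1$, the module $Q_k$ is a sum of two copies of $P_k$. For $r=0$ we have $P_0=I(\C)$.
\end{prop}

\begin{proof}
\emph{Step 1: induction on $k$.} Suppose that $(r,k)\ne(0,0)$ and that $L_k$ is not projective, and put $\eta=\eta(\lambda^k)$. The top and socle of $P_k$ give $\langle P_k,P_k\rangle\geq2\eta$. The module $Q_k$ has $2/\eta$ summands that are copies of $P_k$, and these contribute at least $8/\eta$ to $\langle Q_k,Q_k\rangle$. By Lemma~\ref{Q}, $\langle Q_k,Q_k\rangle$ is $8$ if $k\geq1$ and $4$ if $k=0$, so it equals $8/\eta$. Hence $Q_k$ has no other summands, and
\begin{equation}\label{fP}
f_{P_k}=2\eta\,(E_k+E_{k+1}),\qquad\langle P_k,M\rangle=\tfrac\eta2\langle Q_k,M\rangle.
\end{equation}
In particular $P_k$ has highest weight $\lambda^{k+1}$, so a copy of $L_{k+1}$ is a composition factor of $P_k$. If $L_{k+1}$ were projective, it would also be injective and would split off. So it is not projective, and the induction continues.

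\emph{Step 2: the start of the induction.} For $r\geq1$ the first weight is $(r,0,0)$ or $(r,\frac12,-\frac12)$, and Lemma~\ref{nonproj} applies.

For $r\in\{0,\frac12\}$ we start at $L_1=L(r+1,r,-r-1)$. Let $L'=L(r+1,r,-r)$, the first simple module of $\F_{r+1}$. The highest weight of $L'\otimes V^*$ is $\lambda^1$. If $L_1$ were projective, we would get
\[\langle L_1\otimes V,L'\rangle=\langle L_1,L'\otimes V^*\rangle\neq0,\]
so a copy of the projective cover of $L'$ would be a summand of $L_1\otimes V$. By the case already treated, this cover has the weight $(r+2,r+1,-r-2)$. But all coordinates of weights of $L_1\otimes V$ are at least $-r-1$, a contradiction.

\emph{Step 3: the case $r=k=0$.} The module $I(\C)=I_\rho$ has $f=4S\Delta=4E(2\rho)=4E_2$. So it lies in $\F_0$ and has highest weight $\lambda^2$. It contains $P_0$ once, and by \eqref{fP} it contains no copy of $P_k$ with $k\geq2$. It contains no copy of $P_1$ either: a copy of $L_1$ is a composition factor of $\g/\C H$, which has no $\g_{\bar0}$-invariants. Hence $P_0=I(\C)$, and Lemma~\ref{char} gives $\langle P_0,P_0\rangle=4$.

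All the $f_{P_k}$ are now known and antisymmetric. The other numbers follow from \eqref{fP} and Lemma~\ref{Q}, and the symmetry from Lemma~\ref{trace}.
\end{proof}

Let $s_k$ be an even map of $P_k$ onto its socle. Then $s_k^2=0$ and $\tau(s_k)\ne0$. For $k\geq1$ we have $\End(P_k)=\C\oplus\C s_k$, so \emph{$P_k$ has no nonzero odd endomorphisms.}

\section{Standard and half-standard blocks}\label{s5}

\subsection{Chains of projectives}

\begin{Lemma}\label{chain}
Let $(R_i)$ be an infinite sequence, one-sided or two-sided, of pairwise nonisomorphic indecomposable projective $\sq(3)$-modules. Suppose that $\dim\Hom_\F(R_i,R_j)$ is $2$, $1$ or $0$ according as $|i-j|$ is $0$, $1$ or larger. Then the morphisms among the $R_i$ are presented by arrows $x\colon R_i\to R_{i+1}$ and $y\colon R_{i+1}\to R_i$, with relations $x^2=y^2=0$ and $xy=yx$. The products $xy$ and $yx$ are nonzero.
\end{Lemma}

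\begin{proof}
Choose each $x$ nonzero. By Lemma~\ref{trace}, choose the opposite arrow $y$ with $\tau(yx)=\tau(xy)=1$. The cycles of length two at $R_i$ have trace $1$ and lie in the one-dimensional radical of $\End_\F(R_i)$, so they coincide. The dimensions force $x^2=y^2=0$. The relations kill all paths of length three. They leave the identities, the arrows and one cycle at each vertex, and these form a basis.
\end{proof}

Multiplying all arrows $y$ by one nonzero scalar preserves these relations.

For $r>0$, choose the parities of $P_2,P_3,\dots$ successively so that the homomorphism $P_k\to P_{k+1}$ is even for all $k\geq1$. By Lemma~\ref{trace} and Proposition~\ref{cartan}, all homomorphisms among $P_1,P_2,\dots$ are then even, and these modules form a chain as in Lemma~\ref{chain}. By Lemma~\ref{ind},
\begin{equation}\label{tail}
\Hom_\F(\wt P_j,\wt P_k)=\Hom(P_j,P_k)\qquad(j,k\geq1).
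\end{equation}

\subsection{Half-standard blocks}
Let $r\notin\Z$. For $\sq(3)$, the chains $(P_k)$ and $(\Pi P_k)$ have no morphisms between them, and Lemma~\ref{chain} gives Theorem~\ref{mainsq}(3). For $\q(3)$ we have $\wt P_k\cong\Pi\wt P_k$, so \eqref{tail} gives Theorem~\ref{mainq}(3).

\subsection{Relations for the standard block of $\sq(3)$}
Let $r\in\Z_{>0}$. Since $P_0\cong\Pi P_0$, the superspaces $\End(P_0)$ and $\Hom(P_0,P_1)$ have dimensions $(2|2)$ and $(1|1)$. Hence Lemma~\ref{chain} applies to
\[\dots,\ \Pi P_2,\ \Pi P_1,\ P_0,\ P_1,\ P_2,\ \dots,\]
and proves Theorem~\ref{mainsq}(4).

Let $p\colon P_0\to P_1$ and $p'\colon P_1\to P_0$ be arrows of this chain, and put $s=p'p$. Choose an odd automorphism $J$ of $P_0$. After dividing by a square root of $J^2$ that is a polynomial in $J^2$, we may assume $J^2=1$. The map $JsJ$ is a multiple of $s$, and $\tau(JsJ)=-\tau(sJ^2)=-\tau(s)$. Therefore
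\begin{equation}\label{Js}
JsJ=-s.
\end{equation}

\subsection{Relations for the standard block of $\q(3)$}\label{stq}
The indecomposable projectives are the modules $\wt P_k\cong\Pi\wt P_k$. Take $\theta\in\End(\wt P_0)$ as in Lemma~\ref{ind}. Replacing it by $\frac12(\theta-J\theta J)$ keeps $\partial\theta=1$ and gives $J\theta J=-\theta$. Put $h=\theta J$. Then $\partial h=J$ and $JhJ=-h$, and the local algebra $R=\End_\F(\wt P_0)$ has basis $1,s,h,hs$.

Conjugation by $J$ acts trivially on the residue field of $R$ and negates $h$. So $h$ lies in the radical. Next,
\[\partial(h^2)=Jh+hJ=0,\qquad\partial(hs+sh)=Js+sJ=0.\]
Thus $h^2$ and $hs+sh$ are even nilpotent elements of $\End(P_0)$, hence multiples of $s$. Both are fixed by conjugation by $J$, so \eqref{Js} gives
\begin{equation}\label{ext2}
h^2=0,\qquad hs=-sh\neq0.
\end{equation}

The spaces $\Hom_\F(\wt P_0,\wt P_1)$ and $\Hom_\F(\wt P_1,\wt P_0)$ are two-dimensional by Lemma~\ref{ind}. Composing with $p'$ and $p$, we see that they have bases $p,ph$ and $p',hp'$. Choose an odd automorphism $K$ of $\wt P_1$ and put
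\[a=KpJ,\qquad b=p'.\]
Then $ab=0$, because $pJp'$ is an odd endomorphism of $P_1$.

The bijection $\varphi\mapsto K\varphi J$ of $\Hom_\F(\wt P_0,\wt P_1)=pR$ twists the action of $R$ by an automorphism. So it takes the generator $p$ to a generator, that is, $a=\alpha p+\beta ph$ with $\alpha\neq0$. From $ab=0$ and $pp'\ne0$ we get $\beta\,php'=-\alpha\,pp'\neq0$. Hence $ahb=\alpha\,php'$ is a nonzero multiple of $pp'$. Also $ba=\alpha s+\beta sh$, so \eqref{ext2} gives $bah=-hba\neq0$.

Take $x,y$ from the chain $P_1,P_2,\dots$, and scale all $y$ so that $yx=ahb$. Finally $xa=by=0$, since $\langle P_0,P_2\rangle=0$. So all relations of Theorem~\ref{mainq}(4) hold. They reduce every path starting at one of the first two vertices to a multiple of one of
\[1,\ h,\ ba,\ hba,\ a,\ ah\quad(\text{from }\wt P_0),\qquad\qquad1,\ ahb,\ b,\ hb,\ x\quad(\text{from }\wt P_1).\]
By the formulas above and \eqref{tail}, these paths form bases of the morphism spaces. Paths from the other vertices are covered by Lemma~\ref{chain}. This proves Theorem~\ref{mainq}(4).

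\section{Principal block}\label{s6}

Now $r=0$, and all simple modules have type M. We first work with homomorphisms of both parities among the $P_k$. Each homogeneous homomorphism gives two morphisms of $\F$, one starting at $P_k$ and one at $\Pi P_k$. They stay in their rows of the quiver if it is even, and change rows if it is odd. This correspondence respects composition.

\subsection{The principal block of $\sq(3)$}\label{prsq}
Since $P_0=I(\C)$, the superspace $\End(P_0)$ is $(\Lambda\g_{\bar1})^{\g_{\bar0}}$. The even and odd parts of $\Lambda\g_{\bar1}$ have the same character, because $0$ is a weight of $\g_{\bar1}$. So $\End(P_0)$ has dimension $(2|2)$. Its even part is $\C\oplus\C s_0$, and its odd part $U$ lies in the radical. By Lemma~\ref{trace}, \emph{multiplication $U\times U\to\C s_0$ is a symplectic form on the plane $U$.}

Since $\g=[\g,\g]$, there are no nontrivial extensions between copies of the trivial module. Hence the radical of $P_0$ is a quotient of a sum of copies of $P_1$ and $P_2$. Every element of $U$ lifts to this sum. Therefore $U=U_1+U_2$, where $U_j$ is spanned by the odd products $mn$ of homogeneous maps $n\colon P_0\to P_j$ and $m\colon P_j\to P_0$.

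For two such products $mn$ and $m'n'$ through the same $P_j$, the map $nm'$ is not invertible, so it is a multiple of $s_j$. The map $m$ is not injective, so it kills the socle, and $ms_j=0$. Thus $U_j$ is isotropic, and $\dim U_j\leq1$. It follows that $U$ has a basis $ac,\,db$, with homogeneous maps
\[a\colon P_1\to P_0,\qquad c\colon P_0\to P_1,\qquad b\colon P_0\to P_2,\qquad d\colon P_2\to P_0.\]
Choose the parities of $P_1$ and $P_2$ so that $a$ and $b$ are even. Then $c$ and $d$ are odd. The symplectic form gives
\[dbac=-acdb\neq0,\]
and $ca=bd=0$ because these are odd endomorphisms of $P_1$ and $P_2$.

The cyclic rotations of $acdb$ have nonzero trace, so they and all their subwords are nonzero. Comparing parities and using Proposition~\ref{cartan}, we obtain the following bases.
\begin{equation}\label{bases}
\begin{array}{c|c|c|c}
&\text{to }P_0&\text{to }P_1&\text{to }P_2\\\hline
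\text{from }P_0&1,\ ac,\ db,\ acdb&c,\ cdb&b,\ bac\\
\text{from }P_1&a,\ dba&1,\ cdba&ba\\
\text{from }P_2&d,\ acd&cd&1,\ bacd
\end{array}
\end{equation}
Choose the parities of $P_3,P_4,\dots$ so that $P_2,P_3,\dots$ is a chain as in Lemma~\ref{chain}, and scale all $y$ so that $yx=bacd$. We have $xb=dy=0$, since $\langle P_0,P_3\rangle=0$.

Thus \eqref{common} and $dbac=-acdb$ hold. These relations kill all paths of length five in $a,b,c,d$; for example $acdba=-dbaca=0$. They reduce every path to a multiple of a path in \eqref{bases} or of a basis element of the chain. So they are defining relations.

Now pass to the quiver with two rows. Change the sign of the arrow $c$ that starts in the bottom row, and of all arrows $y$ in the top row. This preserves \eqref{common} and turns the last relation into $dbac=acdb$. Theorem~\ref{mainsq}(5) follows.

\subsection{The principal block of $\q(3)$}\label{prq}
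We return to the maps $a,b,c,d,x,y$ before this change of signs. Choose $\theta$ on each $\wt P_k$ as in Lemma~\ref{ind}.

\begin{Lemma}\label{central}
The choice can be made so that $[\theta,\varphi]=0$ for all $\varphi\in\Hom(P_j,P_k)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{ind}, $D=[\theta,\cdot\,]$ is an odd superderivation preserving each $\Hom(P_j,P_k)$. By parity, $Dx=Dy=0$. By \eqref{bases} and parity,
\[Da=\alpha\,dba,\qquad Dd=\beta\,acd,\qquad Dc=\alpha'\,cdb,\qquad Db=\beta'\,bac\]
for some scalars. Subtract $\alpha\,db+\beta\,ac$ from $\theta$ on $\wt P_0$. Since $ca=bd=0$, this makes $Da=Dd=0$. For the new $D$ we have $0=D(ca)=\alpha'\,cdba$ and $0=D(bd)=\beta'\,bacd$. So $D$ kills all the generators.
\end{proof}

By additivity, $\theta$ is now defined on $\wt Q$ for every projective $\g$-module $Q\in\F_0$, and it supercommutes with all induced homomorphisms.

\begin{Lemma}\label{square}
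With this choice, $\theta^2=0$.
\end{Lemma}

\begin{proof}
The map $\theta^2\in\End(P_k)$ is nilpotent, since otherwise $\theta$ would be an odd automorphism of $\wt P_k$, whose top has type M.

Suppose that a projective $\g$-module $Q\in\F_0$ extends to a $\q(3)$-module. Let $\pi\colon\wt Q\to Q$ be the action map, and put $w=\pi\theta|_Q$, an odd element of $\End(Q)$. The $\q(3)$-homomorphisms $\pi\theta$ and $\pi w$ agree on $Q$, so they are equal. Hence $\pi\theta^2=\pi w\theta=-\pi\theta w=-\pi w^2$, and restriction to $Q$ gives
\[\theta^2=-w^2\quad\text{in }\End(Q).\]
An odd $\q(3)$-endomorphism $J$ of $Q$ commutes with $\pi$, and its induced map anticommutes with $\theta$. So $Jw=-wJ$.

The module $P_0=I(\C)$ extends to $\q(3)$: induce the trivial module from $\g_{\bar0}\oplus\C\bar H$. Here $w\in U$, so $w^2=0$.

For $k\geq1$, take the module $Q_k$ of Lemma~\ref{Q}, a component of $L(\kappa)\otimes V^*$. It extends to $\q(3)$, because $L_\q(\kappa)$ restricts to a copy of $L_\sq(\kappa)$ by Section~\ref{irr}. The factor $V^*$ provides an odd $\q(3)$-automorphism $J$ of $Q_k$ with scalar square. By Proposition~\ref{cartan}, this forces $Q_k\cong P_k\oplus\Pi P_k$. So
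\[\End_\F(Q_k)\cong\C[s_k]/(s_k^2)\times\C[s_k]/(s_k^2).\]
The element $wJ$ of this ring is nilpotent, since $(wJ)^2=\theta^2J^2$. Every nilpotent element of this ring has square zero. Hence $\theta^2=0$ on $Q_k$, and so on $P_k$.
\end{proof}

By Lemma~\ref{ind}, the homomorphisms among the $\wt P_k$ are therefore obtained from those among the $P_k$ by adjoining an odd supercentral element $\theta$ of square zero, with no further relations. Pass to the quiver with two rows, and change the sign of every arrow $\theta$ that starts in the bottom row. Then $\theta\gamma=\gamma\theta$ for all arrows $\gamma$, even or odd. This proves Theorem~\ref{mainq}(5), and completes the proof of both theorems.

\appendix

\section{Comparison with the published relations for $\q(3)$}\label{app}

\subsection{The standard block}
The relation $yx=ahb$ is absent from the list in \cite{GS}. It is needed because $\End_\F(\wt P_1)$ has dimension two, while $yx$ and $ahb$ are both nonzero. It agrees with the radical filtrations drawn in that paper.

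With the published relation $bah=hba$, the endomorphism ring at the unique vertex with a loop would be generated by the commuting elements $h$ and $ba$. By \eqref{ext2} this ring is not commutative. So the two signs give inequivalent categories.

\subsection{The principal block}
By Section~\ref{prq}, $\End(\wt P_0)$ is the exterior algebra on the odd elements $ac$, $db$ and $\theta$. Consequently, for every morphism $w\colon\wt P_0\to\Pi\wt P_0$, the morphisms $w'\colon\Pi\wt P_0\to\wt P_0$ with $w'w=0$ form a space of dimension at least two. Indeed, this space contains the top exterior power and the linear part of $w$, and it is everything if that linear part is zero.

Suppose the block had the published presentation, with $dbac=acdb$ and $\theta\gamma=\gamma\theta$. The vertices $L_0$ and $\Pi L_0$ are the only ones whose endomorphism rings have dimension greater than two, so they would correspond in the two presentations. The paths \eqref{bases} and their products with $\theta$ would still span, so they would form bases. For $w=ac+db+\theta$ we would get
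\[(\alpha\,ac+\beta\,db+\delta\,\theta)\,w=(\alpha+\beta)\,acdb+(\alpha+\delta)\,\theta ac+(\beta+\delta)\,\theta db,\]
which vanishes only for $\alpha=\beta=\delta=0$. Then only the line spanned by $\theta acdb$ would annihilate $w$, a contradiction. So this sign, which can be scaled away for $\sq(3)$, cannot be removed for $\q(3)$.

\end{document}
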